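# Individual risk of posterior predictives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the cumulative Kullback–Leibler guarantee for Bayesian prediction also holds at each individual sample size. For a well-specified model of $M$ densities under the uniform prior, the worst-case risk has order $(\log M)^2/n$, and no choice of temperature removes the second logarithm. Nevertheless, every such model has a prior, independent of $n$, with risk at most $(2+\delta)\log M/(n+1)$ for all $n$. In an arbitrary compact model, a single prior attains the minimax rate up to iterated logarithms.

## 1 Introduction

Bayesian prediction carries a guarantee that needs no regularity conditions. Let $y_{1:n}$ be independent draws from a density $f_\theta$ in a model with prior $\pi$. For a temperature $\tau>0$, the *power posterior* and its predictive are

$$
\pi_n^{(\tau)}(\mathrm d\theta)\propto\pi(\mathrm d\theta)\prod_{i=1}^n f_\theta(y_i)^\tau,\qquad p_n^{(\tau)}=\int f_\theta\,\mathrm d\pi_n^{(\tau)}(\theta).
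$$

The *individual risk* is $R_n^{(\tau)}(\theta;\pi)=\mathbb E_\theta\, d_{\rm KL}(f_\theta;p_n^{(\tau)})$, and we drop the superscript when $\tau=1$. For a discrete prior, the chain rule gives

$$
\sum_{n\ge0}R_n(\theta;\pi)\le\log\{1/\pi(\theta)\}.\tag{1}
$$

This bounds the cumulative risk, but gives no rate at the sample size one actually has. The usual remedy is to average $p_0,\dots,p_n$ into a *progressive mixture* (Barron, 1987; Yang, 2000; Catoni, 2004). For $M$ densities this has risk at most $\log M/(n+1)$, which is the minimax order when $\log M\le n$. However, it is no longer a posterior predictive. Grünwald and Kotłowski (2011) posed the open problem of proving individual bounds that correspond to the cumulative ones; see also Martin et al. (2012).

Existing answers restrict the model or change the predictor. Catoni (2004) treats tempered predictives when likelihood ratios are bounded. Høgsgaard et al. (2026), settling a question of Lecué and Mendelson (2013), show that exponential weights with a small enough $\tau$ are optimal for bounded, Lipschitz and strongly convex losses. Their theorem does not cover the unrestricted logarithmic loss. Mourtada and Gaïffas (2022) obtain individual bounds in particular parametric models, and Compton et al. (2026) for arbitrary finite models, in both cases with other predictors.

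Concerning the choice of prior, the minimax theorem supplies one for each fixed $n$ in a finite model (Wald, 1950). Priors that do not depend on $n$ are known to work for Hellinger loss under entropy conditions (Ghosal et al., 2000), and for cumulative loss (Ryabko, 2019).

We settle the question for posterior predictives in finite and countable models, with no condition on the densities. The individual bound fails for the uniform prior at every temperature, and for finite models we find the exact order of the failure. It holds, with constant arbitrarily close to two, after a single change of prior. We then extend the positive result to all compact models, at the price of iterated logarithms.

Our starting point is the argument of McLatchie et al. (2024): by convexity, a concentrated posterior has a predictive close to the plug-in, whatever the temperature. We also use their device of bounding the predictive from below by the contribution of part of the posterior.

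## 2 A fixed-sample view on posterior predictives

### 2.1 Choosing the temperature or the prior

Posterior concentration controls the predictive in Hellinger distance. The Kullback–Leibler risk also depends on *how little* mass the predictive gives to events that the plug-in neglects. A plug-in can be close to the truth in Hellinger distance and yet assign probability zero to an event of positive probability. The risk is then governed by the posterior odds of the densities that allow this event.

There are two ways to influence these odds, through the temperature and through the prior. We show that only the second can restore the optimal rate. The following example exhibits the mechanism, which is related to the data-tracking densities of Barron et al. (1999).

### 2.2 Bernoulli example

Fix $n\ge1$ and $m\ge2$, and let $\varepsilon=1-m^{-1/n}$, so that

$$
(1-\varepsilon)^n=1/m,\qquad \varepsilon\ge\tfrac12\min(1,n^{-1}\log m).\tag{2}
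$$

Under the true density $f_0$, an observation consists of $m$ independent Bernoulli$(\varepsilon)$ coordinates. Under $f_j$, for $1\le j\le m$, coordinate $j$ is zero and the others are unchanged. The prior is uniform on these $m+1$ densities.

Let $G$ be the event that exactly one coordinate, say $j$, is zero throughout the sample. It has probability $(1-1/m)^{m-1}\ge e^{-1}$. On $G$, the likelihood ratio of $f_j$ to $f_0$ is $m$, and all other likelihoods vanish. The predictive therefore gives probability at most $\varepsilon m^{-\tau}$ to an event of true probability $\varepsilon$. By Equation 6 in the appendix,

$$
R_n^{(\tau)}(0;\pi)\ge e^{-1}\varepsilon\,(\tau\log m-1).\tag{3}
$$

For $\tau=1$ and large $m$ with $\log m\le n$, this has order $(\log m)^2/n$. Had the prior given mass $1/2$ to $f_0$, the Bayes posterior odds on $G$ would have been even.

## 3 No temperature is optimal under the uniform prior

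### 3.1 Technical results

Let $\mathcal R_{n,M}(\tau)$ be the supremum of $R_n^{(\tau)}(\theta;\pi)$ over all lists of $M$ densities and all true $\theta$ in the list, with $\pi$ uniform. Throughout, $c$, $C$ and $M_0$ are positive universal constants, and $\asymp$ denotes equality up to such constants. Proofs are in Appendix A.

**Theorem 1.** *For all $n\ge1$, $M\ge M_0$ and $\tau>0$,*

$$
\mathcal R_{n,M}(\tau)\asymp\min\left\{(1+\tau)\log M,\ \frac{(1+\tau)(\log M)^2}{n}+\frac{\log M}{\tau n}\right\}.
$$

### 3.2 Interpretation

Suppose that $\log M\le n$. The worst-case risk has the same order, $(\log M)^2/n$, for every temperature between $1/\log M$ and $1$, and no temperature gives a smaller order. Thus the insensitivity to $\tau$ found by McLatchie et al. (2024) persists in the worst case, but at a level that misses the minimax rate by a factor $\log M$. In particular, the optimality theorem of Høgsgaard et al. (2026) does not extend to the logarithmic loss, even for well-specified models.

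### 3.3 Applicability to data-driven tempering

Call a mixture $p=\sum_j\omega_jf_j$ *monotone* for a given sample if a density with strictly larger likelihood never receives a smaller weight. Under the uniform prior, this covers $p_n^{(\tau)}$ for every $\tau\in[0,\infty]$, and every average of these predictives over $\tau$.

**Theorem 2.** *For all $n\ge1$ and $M\ge M_0$, there is a list of $M$ densities on a finite space, containing the true density $f_0$, such that with probability at least $e^{-1}$ every monotone mixture $p$ satisfies*

$$
d_{\rm KL}(f_0;p)\ge c\log M\,\min(1,n^{-1}\log M).
$$

The bound holds for all monotone mixtures on one event. It therefore applies to a temperature chosen by cross-validation, and even to one chosen with knowledge of $f_0$.

## 4 One prior suffices for every sample size

### 4.1 Countable models

From now on $\tau=1$, except in Section 5. Write $K_n=d_{\rm KL}(f_\theta;p_n)$, and let $\mathbb E_\pi$ denote expectation when $\theta$ is drawn from $\pi$ and the data from $f_\theta$. Under this joint law, the worst future loss is controlled by the present one.

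**Lemma 1.** *For any prior $\pi$ on a finite model and any $n\ge0$,*

$$
\mathbb E_\pi\sup_{l\ge n}K_l\le2\,\mathbb E_\pi K_n.
$$

This is an average over $\theta$. A fixed-point argument finds a prior for which the average also controls the worst case.

**Theorem 3.** *Let $\Theta$ be finite or countable with at least two elements, let $w(\theta)>0$ satisfy $\sum_\theta w(\theta)\le1$, and let $\delta>0$. For any densities $(f_\theta)_{\theta\in\Theta}$, there is a prior $\pi$ on $\Theta$ such that, for every $\theta$,*

$$
\mathbb E_\theta\sup_{n\ge0}\,(n+1)K_n\ \le\ \sum_{n\ge0}\mathbb E_\theta\sup_{l\ge n}K_l\ \le\ (2+\delta)\log\{1/w(\theta)\}.
$$

In particular, for all $\theta$ and all $n$,

$$
R_n(\theta;\pi)\le\frac{(2+\delta)\log\{1/w(\theta)\}}{n+1}.
$$

This is the individual bound corresponding to Equation 1 for the prior $w$. Taking $w=1/M$ recovers the rate of the progressive mixture with an ordinary Bayes predictive. Since the supremum over $n$ lies inside the expectation, the theorem also controls the entire learning curve along each sample path.

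### 4.2 Compact models

Now let $\mathcal F$ be a set of densities with respect to a $\sigma$-finite measure $\lambda$.

**Assumption 1.** *The set $\mathcal F$ is compact in $L^1(\lambda)$.*

**Assumption 2.** *There are finite numbers $r_1\ge r_2\ge\cdots$ such that, for each $m$, some density estimator $g$ based on $m$ observations satisfies $\sup_{f\in\mathcal F}\mathbb E_f\,d_{\rm KL}(f;g)\le r_m$.*

The second assumption merely names an attainable rate. The estimators may be arbitrary and unrelated across sample sizes, and we impose no bound on entropy numbers or likelihood ratios. The next lemma says that the predictive performs well on any component of the prior, even one with little weight.

**Lemma 2.** *Under Assumption 2, let $\pi$ and $\nu$ be priors on a finite subset of $\mathcal F$, with $\pi\ge\beta\nu$ for some $\beta\in(0,1]$. Let $q\ge\max\{2,\log(1/\beta)\}$ be an integer and let $n\ge4q+1$. If $p_l$ is the predictive under $\pi$, then*

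$$
\mathbb E_\nu\sup_{l\ge n}d_{\rm KL}(f_\theta;p_l)\le Cq\,r_{\lfloor n/(4q+1)\rfloor}.
$$

**Theorem 4.** *Under Assumptions 1 and 2, there is a prior on $\mathcal F$ with the following property. With $k_n=C\log\log n$, for all $n\ge16$ such that $n\ge k_n$,*

$$
\sup_{f\in\mathcal F}\ \mathbb E_f\sup_{l\ge n}d_{\rm KL}(f;p_l)\le k_n\,r_{\lfloor n/k_n\rfloor}.
$$

Thus, if the minimax risk is $O(n^{-a})$, one fixed prior has risk $O\{n^{-a}(\log\log n)^{1+a}\}$ uniformly over the model.

## 5 Misspecified models

Correct specification cannot be dropped, as an elementary example shows. Take $f_1=\text{Bernoulli}(0)$ and $f_2=\text{Bernoulli}(1/2)$, with any positive prior weights $\pi_1,\pi_2$ and any fixed $\tau>0$. For large $n$, let the data be Bernoulli$(\varepsilon_n)$ with $\varepsilon_n=2/(\tau n)$. The better density is $f_2$, whose expected logarithmic loss is $\log2$.

If a one is observed, the predictive equals $f_2$. Otherwise it gives probability at most $(\pi_2/\pi_1)2^{-\tau n}$ to a one, so its expected loss is at least $2\log2-o(1)$. The second case has probability tending to $e^{-2/\tau}$. Hence the worst-case excess risk is at least $e^{-2/\tau}\log2-o(1)$, and no fixed prior and temperature give even uniform consistency.

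## 6 Discussion

The cumulative guarantee for a prior does not imply the matching individual guarantee for that prior, and tempering does not close the gap. In a well-specified countable model, however, the matching guarantee always holds for another prior. Averaging over sample sizes is therefore unnecessary in this setting.

Two limitations remain. The priors in Theorems 3 and 4 depend on the model and come from Brouwer's theorem, so we give no efficient way to compute them. Further, Theorem 4 falls short of the exact minimax rate by iterated logarithms, and we do not know whether they can be removed.

## Appendix A Technical results

### A.1 Notation

For $a,b\ge0$ and $0<\alpha\le1/2$, put

$$
D(a,b)=a\log(a/b)-a+b,\qquad D_\alpha(a,b)=b-a+\frac{a-a^{1-\alpha}b^\alpha}{\alpha},\tag{4}
$$

with $D(0,b)=b$ and $D(a,0)=\infty$ for $a>0$. Both functions are non-negative and convex in $b$. Then

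$$
d_{\rm KL}(f;g)=\int D(f,g)\,\mathrm d\lambda\ \ge\ h^2(f,g):=\int(f^{1/2}-g^{1/2})^2\,\mathrm d\lambda.\tag{5}
$$

If an event has probability $a$ under $f$ and at most $b$ under $g$, the log-sum inequality gives

$$
d_{\rm KL}(f;g)\ge a\{\log(a/b)-1\}.\tag{6}
$$

We write $m_l^\pi=\int f^{\otimes l}\,\mathrm d\pi(f)$ for the marginal density of $l$ observations, so that $p_l^\pi=m_{l+1}^\pi/m_l^\pi$. Finally,

$$
S_{n,N}(f;\pi)=\mathbb E_f\max_{n\le l\le N}d_{\rm KL}(f;p_l^\pi).
$$

The auxiliary Lemmas 3–5 are proved independently in Section A.3.

### A.2 Main results

**Proof of Theorem 1, upper bound.** The concentration step is the standard one for power posteriors (Zhang, 2006). Let $f_1$ be the true density, and define

$$
\alpha=\min(\tau,1/2),\qquad L_j=\prod_{i=1}^n\frac{f_j(y_i)}{f_1(y_i)},\qquad a_j=1-\int f_1^{1-\alpha}f_j^\alpha\,\mathrm d\lambda\in[0,1].
$$

The posterior weights are $\omega_j=L_j^\tau/Z$, where $Z=\sum_jL_j^\tau\ge1$. Put $V=\sum_jL_j^\alpha e^{na_j}\ge1$. Since $\mathbb EL_j^\alpha=(1-a_j)^n$, we have $\mathbb EV\le M$.

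Whenever $\omega_j>0$, we have $na_j\le\log V-\alpha\log L_j$ and $\tau\log L_j\ge\log\omega_j$. Averaging over $\omega$, whose entropy is at most $\log M$, gives

$$
n\sum_j\omega_ja_j\le\log V+(\alpha/\tau)\log M\le\log(MV).
$$

By convexity,

$$
\int D_\alpha(f_1,p_n^{(\tau)})\,\mathrm d\lambda\le\frac1\alpha\sum_j\omega_ja_j\le\frac{\log(MV)}{\alpha n}.
$$

Next, $p_n^{(\tau)}\ge f_1/Z$, and $Z\le(\sum_jL_j^\alpha)^{\tau/\alpha}\le V^{\tau/\alpha}$. Lemma 3(i) with $s=\log Z$ therefore yields

$$
d_{\rm KL}(f_1;p_n^{(\tau)})\le\frac{4e(1+\tau\log V)\log(MV)}{\alpha n}.
$$

Markov's inequality gives $\mathbb P(\log V>\log M+t)\le e^{-t}$. The expectation of the right-hand side is thus at most $C\{\log M+\tau(\log M)^2\}/(\alpha n)$. As $1/\alpha\le2+1/\tau$, this is bounded by a constant times the second term in the minimum.

For the first term, use $d_{\rm KL}(f_1;p_n^{(\tau)})\le\log Z$. If $\tau\le1$, then $\mathbb EZ\le M$. If $\tau\ge1$, then $Z\le(\sum_jL_j)^\tau$ and $\mathbb E\sum_jL_j\le M$. In both cases Jensen's inequality gives $\mathbb E\log Z\le(1+\tau)\log M$. ∎

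**Proof of Theorem 2.** Let $m=\lfloor(M/3)^{1/3}\rfloor$. For $M_0$ large enough, $m\ge67$ and $\log m\ge c\log M$. Take $\varepsilon$, $f_0$ and $G$ from Section 2.2, and add one point $*$ to the sample space, with $f_0(*)=0$.

Let $g_j$ be $f_0$ with coordinate $j$ made Bernoulli$(\eta)$, where $\eta=\varepsilon m^{-n-2}$. Let $g_*=m^{-1}f_0+(1-m^{-1})\delta_*$. The list contains $f_0$ once and each of $g_1,\dots,g_m$ exactly $m$ times. The remaining entries, of which there are at least $m^3$, are copies of $g_*$.

Work on $G$, and let $j$ be the coordinate that is zero throughout the sample. Relative to $f_0$, the likelihood ratios are:

- greater than $1$ for $g_j$;
- equal to $m^{-n}$ for $g_*$;
- at most $(\eta/\varepsilon)(1-\varepsilon)^{-n}=m^{-n-1}$ for each $g_i$ with $i\ne j$.

In a monotone mixture $p$, the weight of $f_0$ is at most that of each copy of $g_j$, and so at most $1/m$. Each copy of a $g_i$ with $i\ne j$ has weight at most that of each copy of $g_*$, and so at most $m^{-3}$. These copies therefore have total weight at most $1/m$.

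Let $A$ be the event that a new observation has a one in coordinate $j$. It has probability $\varepsilon$ under $f_0$ and under each $g_i$ with $i\ne j$. It has probability at most $\varepsilon/m$ under $g_j$ and $g_*$. Hence its probability under $p$ is at most $3\varepsilon/m$, and Equation 6 gives

$$
d_{\rm KL}(f_0;p)\ge\varepsilon\{\log(m/3)-1\}\ge\tfrac12\varepsilon\log m.
$$

Equation 2 completes the proof. Only strict inequalities between likelihoods were used, so the copies can be made distinct by a small perturbation. ∎

**Proof of Theorem 1, lower bound.** For $\tau\ge1$, Equations 2 and 3 with $m=M-1$ give

$$
\mathcal R_{n,M}(\tau)\ge c\tau\log M\,\min(1,n^{-1}\log M),
$$

which is of the stated order.

For $\tau\le1$, Theorem 2 gives the same bound without the factor $\tau$. It remains to show that

$$
\mathcal R_{n,M}(\tau)\ge c\log M\,\min\{1,1/(\tau n)\}.\tag{7}
$$

Let the truth be Bernoulli$(\varepsilon)$ with $\varepsilon=\min\{1/2,1/(\tau n)\}$, and let the other $M-1$ entries be Bernoulli$(\varepsilon M^{-1/4})$. By Markov's inequality, the number $k$ of observed ones satisfies $\tau k\le2$ with probability at least $1/2$. On this event, each other entry has tempered likelihood ratio at least $M^{-\tau k/4}\ge M^{-1/2}$. The predictive probability of a one is then at most

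$$
\varepsilon\{M^{1/2}/(M-1)+M^{-1/4}\}\le2\varepsilon M^{-1/4}.
$$

Equation 6 now gives Equation 7 for $M\ge M_0$. ∎

**Proof of Lemma 1.** The argument adapts the quadratic maximal inequality for martingales (see Dubins et al., 2009) to the function $D$. Fix a point $x$ of the sample space and put $\xi=f_\theta(x)$, which is bounded because the model is finite. Under the joint law, $p_l(x)=\mathbb E_\pi(\xi\mid y_{1:l})$ is a martingale.

Condition on $y_{1:n}$ and write $b=p_n(x)$. If $b=0$, then $\xi$ and all later $p_l(x)$ vanish almost surely, so assume that $b>0$. Let $U=\sup_{l\ge n}p_l(x)$ and $W=\inf_{l\ge n}p_l(x)$. Optional stopping at the first passage above or below $t$ gives

$$
\mathbb E\{(t-\xi)\mathbb 1_{U>t}\}\le0\quad(t>b),\qquad\mathbb E\{(\xi-t)\mathbb 1_{W<t}\}\le0\quad(0<t<b).
$$

Since $\partial_tD(\xi,t)=1-\xi/t$,

$$
\mathbb ED(\xi,U)-\mathbb ED(\xi,b)=\int_b^\infty\mathbb E\{(1-\xi/t)\mathbb 1_{U>t}\}\,\mathrm dt\le0,
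$$

$$
\mathbb ED(\xi,W)-\mathbb ED(\xi,b)=\int_0^b\mathbb E\{(\xi/t-1)\mathbb 1_{W<t}\}\,\mathrm dt\le0.
$$

Fubini's theorem applies because the first integrand is bounded with bounded support, and the second is at least $-1$. Convexity and non-negativity of $D(\xi,\cdot)$ give $\sup_{l\ge n}D\{\xi,p_l(x)\}\le D(\xi,U)+D(\xi,W)$. Removing the conditioning,

$$
\mathbb E_\pi\sup_{l\ge n}D\{f_\theta(x),p_l(x)\}\le2\,\mathbb E_\pi D\{f_\theta(x),p_n(x)\}.
$$

Integrate over $x$, and bound the supremum of the integrals by the integral of the supremum. ∎

**Proof of Theorem 3.** The first inequality follows from $(n+1)K_n\le\sum_{k=0}^n\sup_{l\ge k}K_l$.

For the second, put $\ell(\theta)=\log\{1/w(\theta)\}$. This is bounded away from zero, and each set $\{\ell\le t\}$ is finite. Let $\Theta_N$ consist of the first $N$ elements of $\Theta$, or of all of them if there are fewer. For a prior $\pi$ on $\Theta_N$, define

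$$
X_N(\theta;\pi)=\sum_{n=0}^NS_{n,N}(f_\theta;\pi).
$$

Lemma 1, Equation 1 and Gibbs' inequality give, in turn,

$$
\sum_\theta\pi(\theta)X_N(\theta;\pi)\le2\sum_{n=0}^N\mathbb E_\pi K_n\le2\sum_\theta\pi(\theta)\log\frac1{\pi(\theta)}\le2\sum_\theta\pi(\theta)\ell(\theta).\tag{8}
$$

For a probability vector $u$ on $\Theta_N$, set

$$
\Pi_u(\theta)=\frac{u(\theta)+\delta w(\theta)/2}{\ell(\theta)}\qquad(\theta\in\Theta_N),
$$

and let $\pi_u$ be its normalisation. Then $\sum_\theta\Pi_u(\theta)\ell(\theta)\le1+\delta/2$.

Apply Lemma 4 to the function $X_N(\theta;\pi_u)/\ell(\theta)$. It provides a vector $u$ for which

$$
\max_{\theta\in\Theta_N}\frac{X_N(\theta;\pi_u)}{\ell(\theta)}=\sum_\theta\frac{u(\theta)}{\ell(\theta)}X_N(\theta;\pi_u)\le\sum_\theta\Pi_u(\theta)X_N(\theta;\pi_u)\le2+\delta.
$$

The last step is Equation 8 multiplied by the total mass of $\Pi_u$. Denote this measure $\Pi_u$ by $\Pi^N$.

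The measures $\Pi^N$ have bounded total mass, and they give mass at most $(1+\delta/2)/t$ to $\{\ell>t\}$. A subsequence therefore converges in total variation, to a measure that is at least $\delta w/(2\ell)>0$ everywhere. Let $\pi$ be its normalisation. The marginal densities converge in $L^1$ along the subsequence. Lemma 5 then gives $X_{N_0}(\theta;\pi)\le(2+\delta)\ell(\theta)$ for every $N_0$ and $\theta$, where $X_{N_0}$ is defined by the same formula for priors on $\Theta$. Let $N_0\to\infty$ and use monotone convergence. ∎

**Proof of Lemma 2.** Put $k=4q+1$ and $r=r_{\lfloor n/k\rfloor}$. We may assume that $r>0$, by increasing it and passing to the limit.

*Posterior concentration.* We use the median device of Nemirovsky and Yudin (1983). Apply the estimator of Assumption 2 to $k$ disjoint blocks of $y_{1:n}$, each of size $\lfloor n/k\rfloor$, to obtain $g_1,\dots,g_k$. Let $\xi(\theta)$ be the median of the numbers $h^2(f_\theta,g_i)$.

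Under $f_\theta$ these numbers are independent, and each exceeds $tr$ with probability at most $1/t$. Hence, for $t\ge4$,

$$
\mathbb P_\theta\{\xi(\theta)>tr\}\le2^kt^{-(2q+1)}\le(4/t)^{2q}.
$$

Integrating the tail gives $\mathbb E_\theta\{\xi(\theta)/(4r)\}^q\le2$. Thus $\xi=\xi(\theta)$ has $L^q$-norm at most $6r$ under the joint law $\mathbb P_\pi$.

For any $\theta$ and $\theta'$, two majorities of the blocks must intersect. So some $i$ satisfies both $h^2(f_\theta,g_i)\le\xi(\theta)$ and $h^2(f_{\theta'},g_i)\le\xi(\theta')$. The triangle inequality gives $h^2(f_\theta,f_{\theta'})\le2\xi(\theta)+2\xi(\theta')$. Averaging $\theta'$ over the posterior and using convexity,

$$
h^2(f_\theta,p_l^\pi)\le2\xi+2\,\mathbb E_\pi(\xi\mid y_{1:l})\qquad(l\ge n).
$$

Let $T=\sup_{l\ge n}h^2(f_\theta,p_l^\pi)$. Doob's $L^q$ inequality shows that $\|T\|_{L^q(\mathbb P_\pi)}\le36r$. Since $\mathbb P_\nu\le\mathbb P_\pi/\beta$ and $\beta^{-1/q}\le e$,

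$$
\|T\|_{L^2(\mathbb P_\nu)}\le\|T\|_{L^q(\mathbb P_\nu)}\le36er.\tag{9}
$$

*A lower bound on the predictive.* From $m_{l+1}^\pi\ge\beta m_{l+1}^\nu$, we obtain $p_l^\pi\ge e^{-s}p_l^\nu$ for all $l$, where

$$
s=\log(1/\beta)+\log\sup_{l\ge0}(m_l^\pi/m_l^\nu)\ge0.
$$

Under $\mathbb P_\nu$, the ratio $m_l^\pi/m_l^\nu$ is a non-negative supermartingale starting from one. Ville's inequality gives $\mathbb P_\nu(s>q+t)\le e^{-t}$, and so $\|3+s\|_{L^2(\mathbb P_\nu)}\le4q$.

*Conclusion.* By Lemma 3(ii),

$$
\sup_{l\ge n}d_{\rm KL}(f_\theta;p_l^\pi)\le4e(3+s)T+2\sup_{l\ge n}d_{\rm KL}(f_\theta;p_l^\nu).
$$

The first term has $\mathbb P_\nu$-expectation at most $Cqr$, by Equation 9 and the Cauchy–Schwarz inequality. By Lemma 1, the second has expectation at most $4\,\mathbb E_\nu d_{\rm KL}(f_\theta;p_n^\nu)$. The predictive $p_n^\nu$ minimises the $\nu$-average risk among all estimators, so this is at most $4r_n\le4r$. ∎

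**Proof of Theorem 4.** Choose a dense sequence $f_1,f_2,\dots$ in $\mathcal F$. For $j\ge1$, let $\beta_j=(j+1)^{-2}$ and $q_j=\lceil2\log(j+1)\rceil$. Note that $\sum_j\beta_j<2/3$.

Fix $N$, and let $\mu_N$ be the prior on $f_1,\dots,f_N$ with weights proportional to $2^{-i}$. Given priors $\nu_1,\dots,\nu_N$ on these densities, put

$$
\pi^N=\Big(1-\sum_{j\le N}\beta_j\Big)\mu_N+\sum_{j\le N}\beta_j\nu_j.
$$

Then $\pi^N$ gives mass at least $2^{-i}/3$ to $f_i$. By Lemma 4, we can choose the $\nu_j$ simultaneously so that, for each $j\le N$,

$$
\max_{i\le N}S_{2^j,2^N}(f_i;\pi^N)=\sum_{i\le N}\nu_j(i)\,S_{2^j,2^N}(f_i;\pi^N).
$$

Since $\pi^N\ge\beta_j\nu_j$, Lemma 2 bounds the right-hand side by

$$
B_j=Cq_j\,r_{\lfloor2^j/(4q_j+1)\rfloor},
$$

whenever $2^j\ge4q_j+1$.

By compactness, a subsequence of $\pi^N$ converges weakly to a prior $\pi$ on $\mathcal F$. The portmanteau theorem gives $\pi(\{f_i\})\ge2^{-i}/3$. Consequently $f^{\otimes l}$ is absolutely continuous with respect to $m_l^\pi$ for every $f_i$, and by density for every $f\in\mathcal F$.

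The map $f\mapsto f^{\otimes l}$ is continuous from $\mathcal F$ into $L^1$. By a partition of unity, it is a uniform limit of finite sums $\sum_i\phi_i(f)v_i$ with $\phi_i$ continuous and $v_i\in L^1$. Hence $m_l^{\pi^N}\to m_l^\pi$ in $L^1$ along the subsequence.

Lemma 5 now gives $S_{2^j,N_0}(f_i;\pi)\le B_j$ for all $i$ and all $N_0\ge2^j$. A second application, with the prior held fixed, extends this to every $f\in\mathcal F$. By monotone convergence,

$$
\sup_{f\in\mathcal F}\mathbb E_f\sup_{l\ge2^j}d_{\rm KL}(f;p_l^\pi)\le B_j.
$$

Given $n\ge16$, choose $j$ with $2^j\le n<2^{j+1}$. Then $q_j\asymp\log\log n$. If the constant in $k_n$ is large enough, $k_n\ge2(4q_j+1)$, so $n\ge k_n$ implies $2^j\ge4q_j+1$. Monotonicity of $r$ then gives $B_j\le k_nr_{\lfloor n/k_n\rfloor}$. ∎

### A.3 Additional results

The first lemma is a variant of the familiar comparison between Kullback–Leibler divergence and Hellinger distance (Birgé and Massart, 1998).

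**Lemma 3.** *Let $a,b,b',s\ge0$ and $0<\alpha\le1/2$.*

*(i) If $b\ge e^{-s}a$, then $D(a,b)\le4e(1+\alpha s)D_\alpha(a,b)$.*

*(ii) If $b\ge e^{-s}b'$, then $D(a,b)\le4e(3+s)(a^{1/2}-b^{1/2})^2+2D(a,b')$.*

*Proof.* Both claims are immediate if $a=0$. For (i), homogeneity lets us take $a=1$ and $b=e^{-u}$ with $u\le s$. Then

$$
D=\int_0^u(1-e^{-v})\,\mathrm dv,\qquad D_\alpha=\int_0^u(e^{-\alpha v}-e^{-v})\,\mathrm dv.
$$

If $u\le0$, the inequality $e^{\alpha v}-1\le\alpha(e^v-1)$ gives $D_\alpha\ge D/2$.

If $0\le u\le1/\alpha$, then on the range of integration

$$
e^{-\alpha v}-e^{-v}=e^{-\alpha v}\{1-e^{-(1-\alpha)v}\}\ge(1-e^{-v})/(2e),
$$

so that $D_\alpha\ge D/(2e)$.

If $u>1/\alpha$, the previous case and monotonicity in $u$ give $D_\alpha\ge(1/\alpha-1)/(2e)\ge1/(4e\alpha)$, while $D\le s$. This proves (i).

For (ii), suppose first that $b\ge ae^{-2s-4}$. The claim then follows from (i), because $D_{1/2}(a,b)=(a^{1/2}-b^{1/2})^2$. Otherwise,

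$$
\log(a/b')\ge\log(a/b)-s\ge\tfrac12\log(a/b)+2.
$$

Hence $D(a,b')\ge a\{\log(a/b')-1\}\ge\tfrac12a\log(a/b)\ge\tfrac12D(a,b)$. ∎

**Lemma 4.** *Let $\Delta$ be a finite product of probability simplices on a finite model, and let $u\mapsto\pi_u$ be a continuous map from $\Delta$ to priors of full support. For each factor $j$ and parameter $\theta$, let $g_j(\theta,u)$ be a fixed finite linear combination of the quantities $S_{n,N}(f_\theta;\pi_u)$. Then some $u=(u_j)\in\Delta$ satisfies*

$$
\sum_\theta u_j(\theta)g_j(\theta,u)=\max_\theta g_j(\theta,u)\qquad\text{for every }j.
$$

*Proof.* Each $S_{n,N}(f_\theta;\pi_u)$ is finite by Equation 1. If the weights of two priors agree up to factors $e^{\pm\eta}$, then their predictives agree up to factors $e^{\pm2\eta}$, and their values of $S_{n,N}$ differ by at most $2\eta$. Thus $g$ is continuous in $u$.

By Brouwer's theorem, the map sending $u$ to the Euclidean projection of $u+g(\cdot,u)$ onto $\Delta$ has a fixed point. At this point, $\sum_\theta g_j(\theta,u)\{v(\theta)-u_j(\theta)\}\le0$ for every $j$ and every probability vector $v$. Taking $v$ to be a point mass at a maximiser proves the claim. ∎

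**Lemma 5.** *Suppose that $f^i\to f$ in $L^1$, and that $m_l^{\pi^i}\to m_l^\pi$ in $L^1$ for all $l\le N+1$. Suppose also that $f^{\otimes l}$ is absolutely continuous with respect to $m_l^\pi$ for all $l\le N$. Then*

$$
S_{n,N}(f;\pi)\le\liminf_iS_{n,N}(f^i;\pi^i).
$$

*Proof.* Pass to a subsequence that attains the lower limit and along which all these densities converge almost everywhere. For almost every $y_{1:N}$ with $\prod_kf(y_k)>0$, we have $m_l^\pi(y_{1:l})>0$ for $l\le N$. Hence $p_l^{\pi^i}\to p_l^\pi$ almost everywhere.

The function $D$ is non-negative and lower semicontinuous. Fatou's lemma therefore gives

$$
\max_{n\le l\le N}d_{\rm KL}(f;p_l^\pi)\le\liminf_i\max_{n\le l\le N}d_{\rm KL}(f^i;p_l^{\pi^i}).
$$

Multiply by $\prod_kf(y_k)=\lim_i\prod_kf^i(y_k)$, and apply Fatou's lemma again to the integral over $y_{1:N}$. ∎
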